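\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{ass}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{Pay Scales and the Pond Dilemma:\\ An Elementary Proof of Gola's Sorting Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gola (2024) characterises equilibrium sorting among workers who differ in skill
and in how much they care about relative pay. His proof passes through a
planner's problem and rests on two outside theorems: Monge--Kantorovich duality
for one-sided markets and the rearrangement inequality for supermodular
functions. I give a short proof that uses neither. If wage gaps within teams are
read off a common pay scale, each worker only has to choose the skill of her
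co-worker. A suitable scale supports the assortative sorting, and a one-line
comparison of payoffs rules out every other sorting. The argument is
self-contained and needs no differentiability, compactness or finite moments.
\end{abstract}

\section{Introduction}

A more able co-worker raises the output of a team, but also pushes the other
member down its pay ranking. Workers weigh these two effects differently, so who
works with whom depends on preferences as well as on skills. \citet{Gola2024}
solves the resulting two-dimensional assignment problem. His main theorem
(Theorem 2) states that, under a common rankings assumption and a symmetry
assumption, the equilibrium sortings are those in which more skilled workers have
co-workers with a higher \emph{skill-preference index}. With continuously
distributed skill, this determines the equilibrium in closed
form.\footnote{Numbering and comparisons refer to the October 2024 preprint,
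which contains the only proof I know of. I have seen only the abstract of the
journal version \citep{Gola2025}.}

The original proof has four ingredients. A duality theorem turns equilibria into
solutions of a planner's problem. The planner's objective is rewritten in terms
of quantile functions and shown to be supermodular. A rearrangement theorem
identifies its maximisers. Finally, the symmetry assumption shows that the
maximum is feasible.

In this paper, I keep the last ingredient and dispense with the other three. The
idea is to look for a \emph{pay scale}: a function $p$ such that a worker of
skill $t$ earns $p(t)-p(s)$ more than a co-worker of skill $s$. Given a pay
scale, a worker faces a one-dimensional choice, and a telescoping sum produces a
scale under which everyone chooses the skill that the assortative sorting gives
her. This proves sufficiency. For necessity, compare the payoffs of any
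equilibrium with those of the pay scale. The gain of a worker's actual co-worker
is at most the gain of her assortative co-worker. The two gains have the same
distribution, so they are equal, and this forces the equilibrium to be
assortative.

The proof covers both directions of the theorem for arbitrary skill
distributions, as well as the closed form. Three points in the printed statement
have to be made precise. Null sets of workers must be disregarded; when skill has
atoms, the sorting must be assumed feasible; and the closed form requires that
skill has no atoms. I show that the statement is false without each of these.

Section \ref{sec:lit} places the argument in the literature, and Section
\ref{sec:model} recalls the model. The theorem and its whole proof are in Section
\ref{sec:char}, followed by closing comments in Section \ref{sec:cr}. Appendix
\ref{app} works out two counterexamples.

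\section{Related Literature}\label{sec:lit}

\paragraph*{Sorting with Relative Concerns}
The view that status within a firm carries an implicit price goes back to
\citet{Frank1984}. The model, its transferable utility representation, both
assumptions and the theorem are due to \citet{Gola2024}. So is the idea of
obtaining feasibility by exchanging the two arguments of a copula. In discussing
private information, he also notes that a worker cares only about her co-worker's
skill and wage. My contribution is a proof that turns this observation into a
construction of the payoffs.

\paragraph*{Multidimensional Sorting}
Gola takes duality from \citet{McCann2010} and the rearrangement theorem from
\citet{Galichon2016}. The closest argument I know of outside his paper is that of
\citet[Lemma 2.1]{Alfonsi2013}, on optimal transport between distributions that
share a copula. One of their proofs adds up one-dimensional potentials, as I do
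in \eqref{eq:support}. They obtain the potentials from a duality theorem, under
an integrability condition.

\paragraph*{Prices and Stability}
A pay scale is a hedonic price in the sense of \citet{Rosen1974}; see
\citet{Chiappori2010} for the link between such prices and stable matchings. That
monotone allocations can be supported by prices under single crossing is
standard, and my construction is an ordered version of the chain formula of
\citet{Rockafellar1966} and \citet{Rochet1987}. For a discrete version, see
\citet[Proposition 2.3]{Babaioff2023}. Testing one stable outcome against the
payoffs of another is familiar from the assignment game \citep{Shapley1971},
where one sums over all agents. \citet{Schachermayer2009} handle non-integrable
payoffs by truncation. I compare distributions instead of sums. None of these
results is used below.

\section{Model}\label{sec:model}

A worker's type is $x=(x_1,x_2)\in I=I_1\times I_2$, where $x_1$ is her skill and
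$x_2$ measures her relative concerns. The sets $I_1\subseteq\mathbb R$ and
$I_2\subseteq(-1/2,\infty)$ are Borel, and there are at least two skills. A
randomly drawn type $X$ has distribution $H$, and $X_2$ has no atoms conditional
on $X_1$. I write $H_1$ for the distribution function of $X_1$ and
$Q(q)=\inf\{s:H_1(s)\ge q\}$ for its quantile function.

Two workers with skills $s$ and $t$ produce $F(s,t)$, where $F$ is symmetric,
continuous and strictly increasing.\footnote{Strictness serves only to keep the
variable $L(X;t,s)$ of Section \ref{sec:ass} free of atoms. The proof is
unchanged for a weakly increasing $F$ with this property. Without the property,
no feasible sorting can satisfy condition (a) of the theorem.} They may divide
this output in any way. A worker who earns $w$ while her co-worker earns $w'$ has
utility $w+x_2(w-w')$. Gola imposes some further regularity, which I do not need.

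\subsection{Transferable Utility Representation}

Multiply the utility of type $x$ by $2/(1+2x_2)>0$. If her co-worker has skill
$s$, it becomes
\[
g(x,s)+w-w',\qquad\text{where }g(x,s)\equiv\frac{F(x_1,s)}{1+2x_2}.
\]
All payoffs below are in these units. The wage gap is a pure transfer, so types
$x$ and $y$ share the surplus
\[
\Pi(x,y)\equiv g(x,y_1)+g(y,x_1).
\]

\subsection{The Competitive Equilibrium}

A \emph{sorting} is a measurable map $\mu=(\mu_1,\mu_2):I\to I$ with
$\mu(\mu(x))=x$. It is \emph{feasible} if $\mu(X)\sim H$.

\begin{defi}
A feasible sorting $\mu$ is an \emph{equilibrium sorting} if some real-valued
payoff function $u$ satisfies
\begin{equation}\label{eq:eqm}
u(x)+u(y)\ge\Pi(x,y),\qquad\text{with equality if }y=\mu(x).
\end{equation}
\end{defi}

This is Gola's definition in rescaled units: it says that
$u(x)=\max_y[\Pi(x,y)-u(y)]$ and that $\mu(x)$ attains the maximum. As a supremum
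of continuous functions, $u$ is measurable.

Unless stated otherwise, a condition on the types in a sorting $\mu$, such as
\eqref{eq:eqm}, need only hold on a \emph{full set}: a Borel set $D$ of
probability one with $\mu(D)=D$. If $\mu$ is feasible, every Borel set $E$ of
probability one contains a full set, namely $E\cap\mu^{-1}(E)$.

\subsection{Assumptions}\label{sec:ass}

For skills $t>s$, let $L(x;t,s)\equiv g(x,t)-g(x,s)$. This is what type $x$ would
pay to replace a co-worker of skill $s$ with one of skill $t$.

\begin{ass}[Common Rankings]\label{ass:common}
The skill-preference index $v(x)\equiv\Pr\big(L(X;t,s)\le L(x;t,s)\big)$ does not
depend on the choice of $t>s$.
\end{ass}

An immediate consequence is single crossing:
\begin{equation}\label{eq:sc}
v(x')>v(x)\quad\Longrightarrow\quad L(x';t,s)>L(x;t,s)\ \text{ for all }t>s.
\end{equation}
Fix some $t>s$. Since $L$ is strictly decreasing in $x_2$, the distribution
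function $V$ of $L(X;t,s)$ is continuous, and so $v(X)$ is uniform on $[0,1]$.
For all but countably many $q\in[0,1]$, the equation $V(l)=q$ has a single
solution $V^{-1}(q)>0$. A type with such an index $q$ can be recovered from her
skill and index:
\begin{equation}\label{eq:z}
x_2=z(x_1,q)\equiv\frac12\left(\frac{F(x_1,t)-F(x_1,s)}{V^{-1}(q)}-1\right).
\end{equation}

\begin{ass}[Exchangeable Copula]\label{ass:copula}
The pair $(X_1,v(X))$ has an exchangeable copula. Equivalently, there are random
variables $A,B$, each uniform on $[0,1]$, with $(A,B)\sim(B,A)$ and
$(Q(A),B)\sim(X_1,v(X))$.
\end{ass}

The copula is simply the joint distribution function of $(A,B)$.

\section{Characterising the Equilibrium}\label{sec:char}

\subsection{Equilibrium Sorting}

The only tool I need is that nested events of equal probability coincide almost
surely.

\begin{lem}\label{lem}
Let $Z$ and $Z'$ be real random variables with the same distribution. Suppose
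that, outside a null event, either $Z\le Z'$ throughout, or $Z$ and $Z'$ never
rank two outcomes in strictly opposite orders. Then $Z=Z'$ almost surely.
\end{lem}

\begin{proof}
In either case, one of the events $\{Z\le r\}$ and $\{Z'\le r\}$ contains the
other. They are equally likely, so they differ by a null event. Let $r$ run over
the rationals.
\end{proof}

\begin{theo}[Equilibrium Sorting; \citealp{Gola2024}]\label{theo}
Let Assumptions \ref{ass:common} and \ref{ass:copula} hold. A feasible sorting
$\mu$ is an equilibrium sorting if and only if
\begin{itemize}
\item[(a)] $\mu_1(X)\sim H_1$ and $v(\mu(X))$ is uniform on $[0,1]$, and
\item[(b)] $x_1'>x_1\ \Rightarrow\ v(\mu(x'))>v(\mu(x))$.
\end{itemize}
If (b) holds on all of $I$, the payoffs can be chosen so that \eqref{eq:eqm} does
too.

If $H_1$ is continuous, the equivalence holds for every sorting, without assuming
feasibility. An equilibrium sorting then exists, is unique up to a null set, and
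is given by
\begin{equation}\label{eq:sorting}
\mu^*(x)=\Big(Q(v(x)),\ z\big(Q(v(x)),H_1(x_1)\big)\Big).
\end{equation}
\end{theo}

\begin{proof}
Call a map $\sigma$ from a set of types to $I_1$ \emph{monotone} if
$\sigma(x')>\sigma(x)$ implies $v(x')>v(x)$. The map $Q\circ v$ is monotone.
Because $\mu$ is its own inverse, (b) says exactly that $\mu_1$ is monotone.

\medskip\noindent\emph{Step 1: A pay scale.}
Let $\sigma:D\to I_1$ be monotone, and let $S$ be the set of skills lying weakly
between two values of $\sigma$. For $s<t$ in $S$, define
\[
P(s,t)\equiv\sup\sum_{i=1}^nL(x^i;s_i,s_{i-1}),
\]
over all chains $s=s_0<\dots<s_n=t$ in $S$ and all $x^i\in D$ with
$\sigma(x^i)\le s_{i-1}$. Then
\begin{equation}\label{eq:bounds}
P(s,t)\ge L(x;t,s)\ \text{ if }\sigma(x)\le s,\qquad
P(s,t)\le L(x;t,s)\ \text{ if }\sigma(x)\ge t.
\end{equation}
For the first bound, take $n=1$. For the second, $\sigma(x)>\sigma(x^i)$, so by
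\eqref{eq:sc} replacing every $x^i$ with $x$ raises the sum, which then
telescopes. Types of both kinds exist, so $0\le P<\infty$.

Chains can be joined. A link can also be split at any intermediate skill, keeping
its $x^i$ on both parts, without changing the sum. Hence $P(r,t)=P(r,s)+P(s,t)$
for $r<s<t$. In other words, $P(s,t)=p(t)-p(s)$ for a non-decreasing
$p:S\to\mathbb R$.

Call a maximiser of $g(x,\cdot)-p(\cdot)$ on $S$ a \emph{best choice} for $x$.
Putting $s=\sigma(x)$ in the first bound of \eqref{eq:bounds} and $t=\sigma(x)$
in the second shows that $\sigma(x)$ is a best choice. For types in $D$ with
skills in $S$, define
\[
u_p(x)\equiv p(x_1)+\max_{s\in S}\,[g(x,s)-p(s)].
\]
Add $u_p(x)\ge p(x_1)+g(x,y_1)-p(y_1)$ to the same inequality with $x$ and $y$
exchanged. The pay scale cancels, leaving
\begin{equation}\label{eq:support}
u_p(x)+u_p(y)\ge\Pi(x,y),
\end{equation}
with equality if and only if each worker's skill is a best choice for the other.

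\medskip\noindent\emph{Step 2: Sufficiency.}
Let $\mu$ be feasible and satisfy (b) on a full set $D$, possibly $D=I$. Apply
Step 1 to $\sigma=\mu_1$. If $x\in D$ and $y=\mu(x)$, then $y_1=\sigma(x)$ and
$x_1=\sigma(y)$. Both skills therefore lie in $S$, and each is a best choice for
the other worker. By \eqref{eq:support}, $u_p$ satisfies \eqref{eq:eqm} on $D$.

\medskip\noindent\emph{Step 3: Necessity.}
By \eqref{eq:z} and Assumption \ref{ass:copula}, the types
\[
X=\big(Q(A),z(Q(A),B)\big),\qquad Y=\big(Q(B),z(Q(B),A)\big)
\]
both have distribution $H$, with $v(X)=B$ and $v(Y)=A$ almost surely. Apply Step
1 to $\sigma=Q\circ v$, which assigns a skill to almost every type. As
$Y_1=\sigma(X)$ and $X_1=\sigma(Y)$, the payoff $u_p$ is defined almost
everywhere, and \eqref{eq:support} is an equality at $(X,Y)$.

Now let $\mu$ be an equilibrium sorting with payoff $u$, and put $d=u-u_p$. At
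$(X,\mu(X))$, the payoffs $u$ add up to $\Pi$ and the payoffs $u_p$ add up to at
least $\Pi$. At $(X,Y)$, the reverse is true. Thus, almost surely,
\begin{equation}\label{eq:sandwich}
d(\mu(X))\ \le\ -d(X)\ \le\ d(Y).
\end{equation}
The two ends have the same distribution, so by Lemma \ref{lem} both inequalities
are equalities. Hence \eqref{eq:support} is an equality at $(X,\mu(X))$, and
$\mu_1(x)$ is a best choice for almost every $x$.

If two such types have $s=\mu_1(x)<\mu_1(x')=t$, then
$L(x;t,s)\le p(t)-p(s)\le L(x';t,s)$. So $v(x)\le v(x')$, and
$\sigma(x)\le\sigma(x')$. Since $\mu_1(X)$ and $\sigma(X)$ both have distribution
$H_1$, Lemma \ref{lem} gives $\mu_1=\sigma$ almost everywhere. This proves (b),
and (a) follows from feasibility.

\medskip\noindent\emph{Step 4: The closed form.}
Let $H_1$ be continuous. Then $H_1(X_1)=A$ and $H_1(Y_1)=B$, so $\mu^*(X)=Y$ and
$\mu^*(Y)=X$ almost surely. Thus $\mu^*$ is a feasible sorting, once the null set
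of types for which $\mu^*(\mu^*(x))=x$ fails or is undefined are matched with
themselves. As $\mu_1^*=Q\circ v$ is monotone, $\mu^*$ is an equilibrium sorting
by Step 2.

Finally, let $\mu$ be any sorting that satisfies (a) and (b). The variables
$\mu_1(X)$ and $Q(v(X))$ have the same distribution by (a), and are never
oppositely ranked by (b). The same is true of $v(\mu(X))$ and $H_1(X_1)$. By
Lemma \ref{lem} each pair agrees almost surely, and \eqref{eq:z} gives
$\mu(X)=\mu^*(X)$. In particular, $\mu$ is feasible.
\end{proof}

The two assumptions have separate roles. Assumption \ref{ass:common} supplies the
pay scale, and is enough for sufficiency. Assumption \ref{ass:copula} ensures
that the choices made under this scale clear the market: as many workers of skill
$s$ ask for skill $t$ as the other way round.

\subsection{Equilibrium Payoffs and Wages}

Step 3 shows that one pay scale, the one built from $Q\circ v$, supports every
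equilibrium sorting. The wages that deliver the payoffs $u_p$ are
\[
w(x)=\tfrac12\big[F(x_1,\mu_1(x))+p(x_1)-p(\mu_1(x))\big].
\]
Each worker receives half of her team's output, adjusted by half of the
difference in positions on the scale. I do not claim that these are the only
equilibrium wages.

\subsection{Discussion}

Theorem \ref{theo} departs from Gola's wording in three places, and in each the
literal wording is false.

\paragraph*{Null Sets}
An equilibrium need not satisfy (b) for every pair of types, even if
\eqref{eq:eqm} holds on all of $I$. Workers who are indifferent between two
skills can violate the strict inequality (Example 1 in Appendix \ref{app}).
Nothing is lost in the other direction, since Step 2 creates no exceptional
types.

\paragraph*{Feasibility}
The printed equivalence is stated for all sortings. When skill has atoms,
however, (a) and (b) restrict the two marginal distributions of the co-workers'
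skill and index without determining their joint distribution. A sorting can then
satisfy both and be infeasible (Example 2).

\paragraph*{Continuous Skills}
The closed form is printed for strictly increasing $H_1$, but continuity is the
property that matters. If $H_1$ has an atom, \eqref{eq:sorting} gives a positive
mass of workers co-workers with one and the same index. This is infeasible,
because $v(X)$ is uniform. Theorem \ref{theo} thus covers every case in which the
formula can describe an equilibrium.

\section{Concluding Remarks}\label{sec:cr}

Although types in the pond dilemma are two-dimensional, only skill needs a price.
Once that price is constructed, Gola's theorem follows from inequalities
\eqref{eq:support} and \eqref{eq:sandwich}. Because total surplus is never
computed, the proof also applies when it is infinite or undefined, so that a
planner cannot rank sortings by it. This can happen for the log-Student traits
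that Gola lists among his examples.

\appendix
\section{Omitted Proofs and Derivations}\label{app}

The examples below are not used in the proof of Theorem \ref{theo}. In both,
$I_1=\{0,1\}$, $F(s,t)=s+t$ and $X_2$ is uniform on $I_2=[0,1]$. Assumption
\ref{ass:common} holds with $v(x)=1-x_2$. I describe a type by her skill and her
index $q$, so that $L(x;1,0)=1/(3-2q)$.

\paragraph*{Example 1}
Let the two skills be equally likely and independent of the index, so that
Assumption \ref{ass:copula} holds. Match $(0,q)$ with $(1,1-q)$ for $q>1/2$, and
match every other type with itself. This sorting is feasible. Under $p(s)=s/2$,
skill $1$ is a best choice when $q\ge1/2$ and skill $0$ is one when $q\le1/2$.
Every type gets a best choice, so $u_p$ satisfies \eqref{eq:eqm} on all of $I$.
Yet $(0,1/2)$ and $(1,1/2)$ have co-workers with the same index, so (b) fails for
this pair.

\paragraph*{Example 2}
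For $i=1,\dots,4$, let $J_i=[(i-1)/4,i/4)$, $\ell_i=\{0\}\times J_i$ and
$h_i=\{1\}\times J_i$. Give the cells $\ell_i$ the masses $(1,2,1,2)/12$ and the
cells $h_i$ the masses $(2,1,2,1)/12$, spread uniformly. Assumption
\ref{ass:copula} holds: let $(A,B)$ be uniform within each square
$J_i\times J_j$, with masses
\[
\frac1{12}\begin{pmatrix}1&0&0&2\\0&2&1&0\\0&1&2&0\\2&0&0&1\end{pmatrix}.
\]
This matrix is symmetric, each row sums to $1/4$, and the first two rows add up
to the masses of the $\ell_i$. Let $\mu$ exchange
\[
\ell_1\leftrightarrow\ell_2,\qquad \ell_3\leftrightarrow h_1,\qquad
\ell_4\leftrightarrow h_2,\qquad h_3\leftrightarrow h_4
\]
by translating the index.\footnote{The two types with $q=1$ can be included
without breaking (b). Match $(1,1)$ with itself. Take distinct types
$a_1,a_2,\dots$ in $\ell_4$ with co-workers $b_1,b_2,\dots$, and rematch $(0,1)$
with $b_1$ and each $a_n$ with $b_{n+1}$.} A co-worker's index is below $1/2$
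exactly when the worker has skill $0$, so (b) holds. The workers whose co-workers
have indices in $J_1,\dots,J_4$ are, respectively, those in $\ell_2\cup\ell_3$,
$\ell_1\cup\ell_4$, $h_1\cup h_4$ and $h_2\cup h_3$. Each group has mass $1/4$,
and half of all workers have a co-worker of skill $0$, so (a) holds. But
$\Pr(\mu(X)\in\ell_1)=2/12$ while $\Pr(X\in\ell_1)=1/12$. Hence $\mu$ is not
feasible, and is not an equilibrium sorting.

\begin{thebibliography}{99}

\bibitem[Alfonsi and Jourdain(2013)]{Alfonsi2013}
Alfonsi, A. and B. Jourdain (2013). A remark on the optimal transport between two
probability measures sharing the same copula. arXiv:1307.4249.

\bibitem[Babaioff et~al.(2023)]{Babaioff2023}
Babaioff, M., S. Dobzinski, and S. Ron (2023). On the computational complexity of
mechanism design in single-crossing settings. arXiv:2305.13247.

\bibitem[Chiappori et~al.(2010)]{Chiappori2010}
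Chiappori, P.-A., R. J. McCann, and L. P. Nesheim (2010). Hedonic price
equilibria, stable matching, and optimal transport: Equivalence, topology, and
uniqueness. \emph{Economic Theory} 42, 317--354.

\bibitem[Frank(1984)]{Frank1984}
Frank, R. H. (1984). Are workers paid their marginal products? \emph{American
Economic Review} 74, 549--571.

\bibitem[Galichon(2016)]{Galichon2016}
Galichon, A. (2016). \emph{Optimal Transport Methods in Economics}. Princeton
University Press.

\bibitem[Gola(2024)]{Gola2024}
Gola, P. (2024). The pond dilemma with heterogeneous relative concerns.
arXiv:2410.12566, version of October 2024.

\bibitem[Gola(2025)]{Gola2025}
Gola, P. (2025). The pond dilemma with heterogeneous relative concerns.
\emph{Journal of Public Economics}, doi:10.1016/j.jpubeco.2025.105475.

\bibitem[McCann and Trokhimtchouk(2010)]{McCann2010}
McCann, R. J. and M. Trokhimtchouk (2010). Optimal partition of a large labor
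force into working pairs. \emph{Economic Theory} 42, 375--395.

\bibitem[Rochet(1987)]{Rochet1987}
Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability
in a quasi-linear context. \emph{Journal of Mathematical Economics} 16, 191--200.

\bibitem[Rockafellar(1966)]{Rockafellar1966}
Rockafellar, R. T. (1966). Characterization of the subdifferentials of convex
functions. \emph{Pacific Journal of Mathematics} 17, 497--510.

\bibitem[Rosen(1974)]{Rosen1974}
Rosen, S. (1974). Hedonic prices and implicit markets: Product differentiation in
pure competition. \emph{Journal of Political Economy} 82, 34--55.

\bibitem[Schachermayer and Teichmann(2009)]{Schachermayer2009}
Schachermayer, W. and J. Teichmann (2009). Characterization of optimal transport
plans for the Monge--Kantorovich problem. \emph{Proceedings of the American
Mathematical Society} 137, 519--529.

\bibitem[Shapley and Shubik(1971)]{Shapley1971}
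Shapley, L. S. and M. Shubik (1971). The assignment game I: The core.
\emph{International Journal of Game Theory} 1, 111--130.

\end{thebibliography}

\end{document}
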